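\documentclass[11pt, reqno]{amsart}
\usepackage[left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\nodal}{\mathcal N^{\partial}}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title[Boundary nodal counts for the Steklov problem]{Boundary nodal counts for the Steklov problem on real-analytic three-manifolds}
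\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of nodal domains of Dirichlet-to-Neumann eigenfunctions on a compact manifold with a fixed real-analytic metric. We prove that in dimension three, and hence in every higher dimension, no universal growth rate bounds this number. Given any function $\Phi$, we construct a conformally flat real-analytic metric on $\T^2\times[0,1]$ such that, for infinitely many $k$, the $k$-th eigenvalue is simple and its eigenfunction has more than $\Phi(k)$ nodal domains on the boundary. This behaviour is Baire generic in a family of symmetric analytic metrics. In particular, the asymptotic Courant and Pleijel bounds for boundary nodal domains conjectured by Hassannezhad and Sher fail in the analytic category.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact, connected Riemannian manifold of dimension $d\ge2$ with non-empty boundary. The Steklov eigenvalue problem is
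\begin{equation}\label{eq:steklov}
\begin{cases}
\Delta_g u=0&\text{in }M,\\
\partial_\nu u=\sigma u&\text{on }\partial M,
\end{cases}
\end{equation}
where $\nu$ is the exterior unit normal. We repeat the eigenvalues according to multiplicity and denote them by
\[0=\sigma_1(g)<\sigma_2(g)\le\dots\le\sigma_k(g)\le\dots\nearrow+\infty.\]
The boundary values of the eigenfunctions $u_k$ are the eigenfunctions of the Dirichlet-to-Neumann operator. For a real eigenfunction $u$, we call the connected components of $\{p\in\partial M:u(p)\ne0\}$ its boundary nodal domains, and we write $\nodal(u)$ for their number.

Courant's argument shows that $u_k$ has at most $k$ nodal domains in $M$, see \cite{KS,GP}. On a surface, a topological argument turns this into a bound on $\nodal(u_k)$ which is linear in $k$, see \cite{AM} and \cite[Section 6.1]{GP}. When $d\ge3$, one interior nodal domain can meet the boundary in many components. Courant's argument cannot be applied on $\partial M$ either, because the Dirichlet-to-Neumann operator is non-local. The problem of bounding $\nodal(u_k)$ was posed by Girouard and Polterovich \cite[Open Problem 9]{GP}, and again by Colbois, Girouard, Gordon and Sher \cite[Open Question 10.14]{CGGS}.

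The Dirichlet-to-Neumann operator has the same principal symbol as the square root of the Laplacian of $\partial M$, so one might expect the classical bounds to hold at high frequency. Hassannezhad and Sher \cite[Conjecture 1.4]{HS} conjectured that
\begin{equation}\label{eq:conj}
\limsup_{k\to\infty}\frac{\nodal(u_k)}{k}\le1.
\end{equation}
By analogy with Pleijel's theorem \cite{Pl}, they also conjectured that the inequality is strict when $d\ge3$, and they observed that this is so for balls and product cylinders \cite[Conjecture 1.7]{HS}.

Enciso, Pistoia and Provenzano \cite{EPP} proved that, for $d\ge3$, no bound can be uniform in the metric. Given $K$ and $N$, they construct a metric, which can be taken analytic, whose first $K$ non-constant eigenfunctions have at least $N$ boundary nodal domains. The metric depends on $K$ and $N$, and they point out that an $O(k)$ bound for each fixed metric remains possible. In the positive direction, such a bound holds if one counts only sufficiently deep nodal domains \cite{BPPPSS}. In the analytic setting, Zelditch \cite{Ze} proved the sharp upper bound $O(\sigma_k)$ for the measure of the boundary nodal set.

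We show that \eqref{eq:conj} is false, and that it cannot be repaired by replacing $k$ with a faster growing function, even for real-analytic metrics in dimension three. For every $\Phi:\N\to\N$, there is a real-analytic metric on $\T^2\times[0,1]$ such that
\[\nodal(u_k)>\Phi(k)\]
for infinitely many $k$ (see Theorem \ref{thm:main}). The corresponding eigenvalues are simple, so the conclusion does not depend on a choice of eigenbasis. Taking products gives counterexamples in all dimensions $d\ge3$ (see Corollary \ref{cor:highdim}). Thus a linear bound holds on all analytic manifolds of dimension $d$ if and only if $d=2$. Our examples have two boundary components, and we do not settle the question for connected boundaries or Euclidean domains (see Remark \ref{rem:scope}).

The nodal domains are produced by perturbing an eigenfunction whose boundary values vanish to second order along a curve. Perturbing a curve of critical points is a known way to create complicated level sets. It was used for Laplace eigenfunctions by Buhovsky, Logunov and Sodin \cite{BLS} and by B\'erard, Charron and Helffer \cite{BCH}, and for harmonic functions of bounded frequency by Koirala \cite{Ko}. The difficulty here is to create such a curve, at arbitrarily high frequency, for a metric which has already lost its continuous symmetries. This amounts to infinitely many conditions, and the perturbation must be small on a fixed complex neighbourhood of $M$.

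To achieve this, we use an eigenfunction which is concentrated on one boundary component and exponentially small on the other. Exponential decay of Steklov eigenfunctions in the analytic setting was established in \cite{PST,GT}. Bruno and Galkowski \cite{BG} observed, for planar domains, that a tiny low-frequency component of an eigenfunction can dominate in the interior. We use such components as controls. With their help we prescribe the eigenfunction exactly along a circle in the second boundary component (see Proposition \ref{prop:trace}).

\section*{Plan of the paper}
In Section \ref{sec:linear}, we introduce the family of metrics, rewrite \eqref{eq:steklov} as a Robin problem for a Schr\"odinger operator on a flat cylinder, and prove weighted estimates for that problem. In Section \ref{sec:main}, we state the main theorem and deduce it from Proposition \ref{prop:trace}. The proof of this proposition is given in the Appendix.

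\section{Weighted estimates for a Robin problem on a flat cylinder}\label{sec:linear}

\subsection{The family of metrics}
From now on,
\[M=\T^2\times[0,1],\qquad \T^2=(\R/2\pi\Z)\times(\R/\sqrt2\pi\Z),\]
with coordinates $(x,y,z)$. The boundary components are $\Sigma_0=\{z=0\}$ and $\Sigma_1=\{z=1\}$. The operators $\nabla$ and $\Delta=\dive\nabla$ are the Euclidean ones. We expand functions as
\[w=\sum_{\xi\in\Lambda}w_\xi(z)\,e^{i(\xi_1x+\xi_2y)},\qquad\Lambda=\Z\times\sqrt2\,\Z,\]
and we call a function \emph{even} if it is even both in $x$ and in $y$. We set
\[\theta(z)=z(1-z),\qquad q_0(z)=1-\tfrac78z,\qquad\gamma=q_0'/q_0.\]

\begin{defi}
Let $\cA$ be the Banach space of real even functions of the form
\[f=\theta(z)^5\sum_{\xi\in\Lambda}\sum_{l\ge0}a_{\xi,l}\,(z-\tfrac12)^le^{i(\xi_1x+\xi_2y)},\qquad \|f\|_\cA:=\sum_{\xi,l}|a_{\xi,l}|\,e^{|\xi|/8}\,(\tfrac58)^l<\infty,\]
and let $\cA_0$ be the dense subspace of finite sums. For $f\in\cA$, we define
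\[q_f=q_0e^f,\qquad g_f=q_f^4\,(dx^2+dy^2+dz^2).\]
\end{defi}

Each $g_f$ is real-analytic on a neighbourhood of $M$. We work in the ball
\[\cU=\{f\in\cA:\|f\|_\cA<\eps\},\]
where $\eps\in(0,1)$ is a small absolute constant. It is subject to two smallness conditions, one after Lemma \ref{lem:V} and one in Step 4 of the Appendix.

For the metric $g_f$, Problem \eqref{eq:steklov} reads $\dive(q_f^2\nabla u)=0$, with $-\partial_zu=\sigma u$ on $\Sigma_0$ and $\partial_zu=\sigma u/64$ on $\Sigma_1$. Throughout the paper, $m$ is a large power of $5$. We write
\[\sigma=m-\tfrac78+\delta,\qquad t=\frac{8m-3591}{512},\qquad
\cB\psi=\begin{cases}-\partial_z\psi-m\psi&\text{on }\Sigma_0,\\ \phantom{-}\partial_z\psi-t\psi&\text{on }\Sigma_1.\end{cases}\]
Since $\gamma(0)=-7/8$ and $\gamma(1)=-7$, the substitution $\psi=q_fu$ turns \eqref{eq:steklov} into
\begin{equation}\label{eq:robin}
\Delta\psi=V\psi\quad\text{in }M,\qquad\cB\psi=\delta q_0^2\psi\quad\text{on }\partial M,
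\end{equation}
where $V=\Delta q_f/q_f=\Delta f+|\nabla f|^2+2\gamma\,\partial_zf$.

The letters $C$ and $c$ denote positive absolute constants, independent of $\eps$, and $C_f$ denotes a constant which may depend on $f$. None of them depends on $m$. The definition of $\cA$ gives
\begin{equation}\label{eq:Vbound}
\sum_{\xi}\sup_{z}\,|V_\xi(z)|\,\theta(z)^{-3}\le C\eps\qquad\text{for }f\in\cU.
\end{equation}

\subsection{The linear problem}
Let $\xi^0=(m,0)$. For $\xi\in\Lambda$, we put $\kappa=|\xi|$ and
\[h_0(z)=\frac{\sinh\kappa(1-z)}{\sinh\kappa},\quad h_1(z)=\frac{\sinh\kappa z}{\sinh\kappa},\quad A=\kappa\coth\kappa,\quad B=\frac\kappa{\sinh\kappa},\]
with the limiting values when $\kappa=0$. We also set
\[D=(A-m)(A-t)-B^2,\qquad R_0(\xi)=\frac{m+\kappa}{|A-m|},\qquad R_1(\xi)=\frac{m+\kappa}{|A-t|},\]
except that $R_0(\pm\xi^0):=1$. The factor $R_i$ measures how close $\xi$ is to being resonant on $\Sigma_i$.

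\begin{lemma}\label{lem:divisors}
The following statements hold for all large $m$.
\begin{enumerate}[(i)]
\item We have $1\le R_0,R_1\le Cm^2$. Moreover, $R_0\le C$ unless $m/2\le\kappa\le3m/2$, and $R_1\le C$ unless $m/128\le\kappa\le m/16$.
\item If $\xi\ne\pm\xi^0$, then $2B\le\min\{|A-m|,|A-t|\}$. In particular, the ratio of $D$ to $(A-m)(A-t)$ lies in $[3/4,5/4]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\kappa^2=a^2+2b^2$ with $a,b\in\Z$. Since $-2$ is not a square modulo $5$, this number is divisible by $5$ only if both $a$ and $b$ are. By descent, $\kappa=m$ only for $\xi=\pm\xi^0$, and otherwise $|\kappa^2-m^2|\ge1$. Since $512\,t$ is an odd integer, we always have $|\kappa^2-t^2|\ge512^{-2}$.

Now $\kappa\le A\le\kappa+1$, $B\le1$ and $t=m/64+O(1)$. If $\kappa\le m/128$, then $|A-m|$ and $|A-t|$ are at least $cm$. If $\kappa\ge m/128$, then $A-\kappa$ and $B$ are $O(e^{-cm})$. In this case $|A-t|\ge c/m$, and $|A-m|\ge c/m$ for $\xi\ne\pm\xi^0$. Both statements follow.
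\end{proof}

\begin{defi}\label{def:weight}
A function $W(\xi,z)=\exp(\omega(\xi)+z\mu(\xi))$ on $\R^2\times[0,1]$ is an \emph{admissible weight} if
\begin{enumerate}[(i)]
\item $\omega$ and $\mu$ are non-negative and $32$-Lipschitz, and $\omega(\pm\xi^0)=0$;
\item $\mu(\xi)\le|\xi|$ for all $\xi$, and $\mu(\xi)=0$ for $|\xi|\le m/16$;
\item $\omega$ is $32m^{-1/2}$-Lipschitz on the disc $|\xi|\le2\sqrt m$.
\end{enumerate}
\end{defi}

The constant weight $W\equiv1$ is admissible. For functions $F$, $w$ on $M$ and $b$ on $\partial M$, we define
\begin{gather*}
|F|_{1}=\sum_\xi\int_0^1W|F_\xi|\,dz,\qquad|F|_\infty=\sum_\xi\sup_zW|F_\xi|,\qquad|b|_\partial=\sum_\xi\sum_{i=0,1}W(\xi,i)\,|b_\xi(i)|,\\
\|w\|=\sum_\xi\sup_zW\big(|w_\xi'|+(1+|\xi|)|w_\xi|\big)+m\,|w|_\partial.
\end{gather*}
We add the weight as a subscript when necessary. The norm $\|w\|$ controls the $C^1(M)$ norm of $w$. By Definition \ref{def:weight} (i), multiplication by a fixed smooth function with finitely many Fourier modes is bounded for $|\cdot|_1$ and $|\cdot|_\infty$, uniformly in $m$ and $W$.

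The frequencies $\pm\xi^0$ are resonant on $\Sigma_0$, and we treat them by adding an unknown. Given $F$ and $b$, we look for a pair $(w,\varrho)$ such that
\begin{equation}\label{eq:linear}
\Delta w=F,\qquad\cB w=b+\varrho,\qquad w_{\pm\xi^0}(0)=0,
\end{equation}
where $\varrho$ vanishes on $\Sigma_1$ and is a linear combination of $e^{\pm imx}$ on $\Sigma_0$. Such pairs form a Banach space with the norm $\|(w,\varrho)\|=\|w\|+|\varrho|_\partial$.

\begin{prop}\label{prop:linear}
Let $m$ be large, let $W$ be admissible, and suppose that $|F|_1+|b|_\partial<\infty$. Then \eqref{eq:linear} has a unique solution $(w,\varrho)=\cG(F,b)$. The operator $\cG$ satisfies
\begin{align}
\|\cG(F,b)\|&\le Cm^2\,(|F|_1+|b|_\partial),\label{eq:G1}\\
\|\cG(F,0)\|&\le C\sum_\xi(R_0+R_1)\int_0^1W|F_\xi|\,dz,\label{eq:G2}\\
\|\cG(\theta H,0)\|&\le C\,|H|_\infty.\label{eq:G3}
\end{align}
\end{prop}

\begin{proof}
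We solve for each frequency separately. Write $w_\xi=w^D+\alpha h_0+\beta h_1$, where $(w^D)''-\kappa^2w^D=F_\xi$ and $w^D(0)=w^D(1)=0$. The Green function of this Dirichlet problem satisfies
\[(1+\kappa)|G(z,z')|+|\partial_zG(z,z')|\le Ce^{-\kappa|z-z'|}.\]
Since $0\le\mu\le\kappa$, the contribution of $w^D$ to $\|w\|$ is at most $C\int_0^1W|F_\xi|$. Next,
\[h_i(z)\le e^{-\kappa|z-i|},\qquad|h_i'(z)|\le C(1+\kappa)e^{-\kappa|z-i|}.\]
Hence the contribution of $\alpha h_0+\beta h_1$ is at most $C(m+\kappa)\big(W(\xi,0)|\alpha|+W(\xi,1)|\beta|\big)$.

Integration by parts gives $-(w^D)'(0)=\int_0^1h_0F_\xi$ and $(w^D)'(1)=\int_0^1h_1F_\xi$. The boundary conditions therefore become
\begin{equation}\label{eq:system}
(A-m)\alpha-B\beta=r_0+\varrho_\xi(0),\qquad-B\alpha+(A-t)\beta=r_1,
\end{equation}
where $r_i=b_\xi(i)-\int_0^1h_iF_\xi$. If $\xi=\pm\xi^0$, then $\alpha=0$, $\beta=r_1/(A-t)$ and $\varrho_\xi(0)=-B\beta-r_0$. Otherwise $\varrho_\xi=0$ and
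\begin{equation}\label{eq:beta}
\alpha=\frac{(A-t)r_0+Br_1}D,\qquad\beta=\frac{Br_0+(A-m)r_1}D.
\end{equation}
We have $Be^{\mu}\le C|A-t|$. Indeed, $\mu=0$ for $\kappa\le m/16$, while $Be^\kappa\le C\kappa\le C(A-t)$ for $\kappa\ge m/16$. Using this and Lemma \ref{lem:divisors} (ii), we find that the contribution of any frequency $\xi$ to $\|(w,\varrho)\|$ is at most
\begin{equation}\label{eq:mode}
C\Big(\int_0^1W|F_\xi|\,dz+R_0\,W(\xi,0)\,|r_0|+R_1\,W(\xi,1)\,|r_1|\Big).
\end{equation}
Since $W(\xi,i)h_i(z)\le W(\xi,z)$, this proves \eqref{eq:G1} and \eqref{eq:G2}.

For \eqref{eq:G3}, it remains to bound the term containing $R_i$ in the range of $\kappa$ where $R_i$ can be large. In that range $\kappa\ge m/128$ and $W(\xi,i)\le W(\xi,z)$, because $\mu\ge0$ when $i=0$ and $\mu=0$ when $i=1$. Thus
\[R_i\,W(\xi,i)\,|r_i|\le Cm^2\Big(\int_0^1\theta(z)e^{-\kappa|z-i|}\,dz\Big)\sup_zW|H_\xi|\le C\sup_zW|H_\xi|.\qedhere\]
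\end{proof}

If the data are real and even, then so is the solution. In that case $\varrho$ is a real multiple of the function $\be$ which equals $\cos mx$ on $\Sigma_0$ and $0$ on $\Sigma_1$. Note that $|\be|_\partial=1$.

\begin{lemma}\label{lem:V}
Let $f\in\cU$. The inequality
\[\|\cG(Vw,0)\|\le C\eps\,\|w\|\]
holds for $W\equiv1$ and all large $m$. If $f\in\cU\cap\cA_0$, it holds for every admissible weight, with an absolute constant $C$, once $m$ is large enough depending on $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:Vbound} and \eqref{eq:G3}, it suffices to show that
\[W(\xi+\zeta,z)\le2(1+|\xi|)\,W(\xi,z)\]
for every frequency $\zeta$ of $V$. This is clear for $W\equiv1$. If $f\in\cA_0$, there are only finitely many such $\zeta$. For $|\xi|\le\sqrt m$ and large $m$, the ratio $W(\xi+\zeta,z)/W(\xi,z)$ is at most $e^{32|\zeta|/\sqrt m}\le2$. For $|\xi|\ge\sqrt m$, it is at most $e^{64|\zeta|}\le\sqrt m\le|\xi|$.
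\end{proof}

We assume from now on that $C\eps\le1/4$ in Lemma \ref{lem:V}. For a function $\psi$ on $M$, we set
\[\psi^\flat=e^{-mz}\big(\psi_{\xi^0}(0)e^{imx}+\psi_{-\xi^0}(0)e^{-imx}\big).\]

\begin{lemma}\label{lem:apriori}
Let $f\in\cU$ and let $m$ be large. If $\psi$ is a smooth real solution of \eqref{eq:robin} with $|\delta|\le m^{-3/2}$, then
\[\|\psi-\psi^\flat\|_{C^1(M)}\le Cm^{-2}\,|\psi_{\xi^0}(0)|.\]
In particular, the map $\psi\mapsto\psi^\flat$ is injective on the corresponding eigenspace.
\end{lemma}

\begin{proof}
Take $W\equiv1$. The function $w=\psi-\psi^\flat$ solves \eqref{eq:linear} with
\[F=V\psi^\flat+Vw,\qquad b=\delta q_0^2w+b',\qquad \varrho|_{\Sigma_0}=\delta\psi^\flat,\]
where $b'=0$ on $\Sigma_0$ and $b'=(m+t+\delta/64)\psi^\flat$ on $\Sigma_1$. By \eqref{eq:Vbound}, we have $|V\psi^\flat|_1+|b'|_\partial\le Cm^{-4}|\psi_{\xi^0}(0)|$. Since $|w|_\partial\le\|w\|/m$, Inequality \eqref{eq:G1} and Lemma \ref{lem:V} give
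\[\|w\|\le\big(\tfrac14+Cm|\delta|\big)\|w\|+Cm^{-2}|\psi_{\xi^0}(0)|.\]
The first term on the right-hand side can be absorbed.
\end{proof}

\section{Boundary nodal counts for real-analytic metrics}\label{sec:main}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\Phi:\N\to\N$ be any function. For every $f$ in a residual subset of $\cU$, there are infinitely many $k$ such that the Steklov eigenvalue $\sigma_k(g_f)$ is simple and its eigenfunction satisfies
\[\nodal(u_k)>\Phi(k).\]
\end{thm}

By Baire's theorem, the issue is one of density. Starting from $f\in\cU\cap\cA_0$, we must produce one eigenfunction of large index with many boundary nodal domains. We first fix a large $m$, which determines the order of magnitude of the index. We then make an eigenfunction vanish on the circle $\{x=0,\ z=1\}$. Since it is even in $x$, its boundary values vanish there to second order. Finally, we add a very small oscillation along this circle, with a frequency chosen \emph{after} $m$. The following proposition makes these steps possible.

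\begin{prop}\label{prop:trace}
Let $f\in\cU\cap\cA_0$ and let $m$ be a power of $5$ which is large enough depending on $f$. For each $N\in\N$, there are $s_0,K>0$ with the following property. For every $s\in[-s_0,s_0]$, there exist $f^{(s)}\in\cA$ and an even Steklov eigenfunction $u^{(s)}$ of $g_{f^{(s)}}$, with eigenvalue $\sigma^{(s)}$, such that
\begin{enumerate}[(i)]
\item $\|f^{(s)}-f\|_\cA\le Ce^{-m/8}$ and $|\sigma^{(s)}-m+\frac78|\le m^{-3/2}$;
\item $u^{(s)}(0,y,1)=s\cos(\sqrt2Ny)$ for all $y$;
\item $\|u^{(s)}-u^{(0)}\|_{C^1(M)}\le K|s|$.
\end{enumerate}
Moreover, $f^{(0)}$ and $u^{(0)}$ do not depend on $N$.
\end{prop}

We prove Proposition \ref{prop:trace} in the Appendix. To count nodal domains in a way that is stable under perturbation, we use the following notion.

\begin{defi}
A continuous function $u$ on $M$ \emph{has $L$ cells} if $\Sigma_1$ contains $L$ closed rectangles with disjoint interiors such that one of the functions $\pm u$ is positive on all their boundaries and negative at all their centres.
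\end{defi}

If $u$ has $L$ cells, then $\nodal(u)\ge L$, and every function uniformly close enough to $u$ also has $L$ cells.

\begin{lemma}\label{lem:cells}
Let $f$ and $m$ be as in Proposition \ref{prop:trace}. For every $L\in\N$, we can choose $N$ and $s$ so that $u^{(s)}$ has $L$ cells.
\end{lemma}

\begin{proof}
Let $U_s$ be the restriction of $u^{(s)}$ to $\Sigma_1$. Solutions of a regular elliptic boundary value problem with analytic coefficients, data and boundary are analytic up to the boundary \cite[Chapter 8]{LM}. Hence $u^{(0)}$ is analytic on $M$. If $U_0$ vanished identically, then both Cauchy data of $u^{(0)}$ would vanish on $\Sigma_1$, and $u^{(0)}$ would be zero. Since $U_0$ is even in $x$ and vanishes for $x=0$, we can therefore write, near $x=0$,
\[U_0(x,y)=x^{2p}H(x,y),\]
with $p\ge1$, $H$ analytic and $H(0,\cdot)\not\equiv0$. Choose $x_0\in(0,1)$ and a closed interval $I$ of length $0<|I|<1$ such that $H$ does not vanish on $[-x_0,x_0]\times I$. These choices do not depend on $N$. We suppose that $H>0$ there and take $s>0$. In the opposite case, we take $s<0$ and reverse all the signs below.

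Let $y_i=\sqrt2\pi i/N$, and choose $N$ so large that $I$ contains $L$ of the intervals $[y_i,y_{i+1}]$. Put $x_1=\min\{x_0,1/(2K)\}$. If $y_i\in I$ and $|x|\le x_1$, then Proposition \ref{prop:trace} (ii) and (iii) give
\[U_s(x,y_i)\ge U_0(x,y_i)+s-Ks|x|\ge s/2.\]
On $\{|x|=x_1\}\times I$, the function $U_0$ has a positive minimum, so $U_s>0$ there when $s$ is small. Finally, $U_s\big(0,\frac12(y_i+y_{i+1})\big)=-s$. The rectangles $[-x_1,x_1]\times[y_i,y_{i+1}]$ have the required properties.
\end{proof}

The next lemma follows the classical splitting argument for generic simplicity, see for instance \cite{Uh}. We use two standard facts from perturbation theory \cite{Ka}. The eigenvalues depend continuously on $f$. An eigenvalue which is simple, either in the full space or in a symmetry class, depends smoothly on $f$, as does its normalised eigenfunction. By elliptic regularity, the latter holds in the uniform norm.

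\begin{lemma}\label{lem:split}
Let $f\in\cU$ and let $m$ be large. Let $u$ be an even Steklov eigenfunction of $g_f$ whose eigenvalue satisfies $|\sigma-m+\frac78|\le m^{-3/2}$. Then there are $\tilde f\in\cU$ arbitrarily close to $f$ such that $g_{\tilde f}$ has a simple eigenvalue arbitrarily close to $\sigma$, with an eigenfunction arbitrarily close to $u$ in the uniform norm.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori}, the multiplicity of $\sigma$ is at most $2$, and we may assume that it equals $2$. After rescaling $u$, the eigenspace has a basis $u,u'$ with
\[(q_fu)^\flat=e^{-mz}\cos mx,\qquad(q_fu')^\flat=e^{-mz}\sin mx.\]
By the injectivity in Lemma \ref{lem:apriori}, $u'$ is odd in $x$ and even in $y$. Thus $\sigma$ is simple in each of two symmetry classes. The Rayleigh quotient is $\int_Mq_f^2|\nabla u|^2\big/\int_{\partial M}q_0^4u^2$. The derivatives of the two eigenvalues in a direction $h\in\cA$ are therefore $2\int_Mh\,E(u)$ and $2\int_Mh\,E(u')$, where
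\[E(u)=\frac{q_f^2|\nabla u|^2}{\int_{\partial M}q_0^4u^2}.\]
By Lemma \ref{lem:apriori}, both denominators equal $\frac12|\T^2|+O(m^{-2})$. At the origin, the parities and the boundary condition give
\[|\nabla u|^2=\sigma^2u^2=\sigma^2\big(1+O(m^{-2})\big),\qquad|\nabla u'|^2=(\partial_xu')^2=m^2\big(1+O(m^{-2})\big).\]
Since $\sigma^2/m^2=1-\frac7{4m}+O(m^{-2})$, the continuous even function $E(u)-E(u')$ is not identically zero. By the Weierstrass approximation theorem, it is not orthogonal to some $h\in\cA_0$. A small perturbation in this direction separates the two eigenvalues, and the even one has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Phi$ is non-decreasing. The metrics $g_f$, $f\in\cU$, are uniformly comparable to $g_0$. The min-max principle and Weyl's law for $g_0$ (see \cite{GP}) therefore give an integer $C_0$ such that
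\begin{equation}\label{eq:index}
C_0^{-1}\sigma_k(g_f)^2\le k\le C_0\,\sigma_k(g_f)^2\qquad\text{for all }f\in\cU,\ k\ge2.
\end{equation}
Let $\mathcal O_i$ be the set of $f\in\cU$ for which there is $k\ge i$ such that $\sigma_k(g_f)$ is simple and $u_k$ has $\Phi(k)+1$ cells. This set is open.

To see that it is dense, take $f\in\cU\cap\cA_0$ and a large $m$. We apply Lemma \ref{lem:cells} with $L=\Phi(C_0m^2)+1$, and then Lemma \ref{lem:split} to $f^{(s)}$ and $u^{(s)}$. We obtain $\tilde f\in\cU$ with $\|\tilde f-f\|_\cA\le Ce^{-m/8}$ and a simple eigenvalue $\sigma_k(g_{\tilde f})\in(m-1,m)$ whose eigenfunction has $L$ cells. By \eqref{eq:index}, we have $i\le k\le C_0m^2$ when $m$ is large. Hence $\tilde f\in\mathcal O_i$.

The set $\bigcap_i\mathcal O_i$ is thus residual in $\cU$, and each of its elements has the stated property.
\end{proof}

\begin{cor}\label{cor:highdim}
Let $d\ge3$ and let $\Phi:\N\to\N$ be any function. There exists a real-analytic metric on $\T^{d-1}\times[0,1]$ such that, for infinitely many $k$, some eigenfunction corresponding to $\sigma_k$ has more than $\Phi(k)$ boundary nodal domains.
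\end{cor}

\begin{proof}
We may assume that $\Phi$ is non-decreasing. Apply Theorem \ref{thm:main} to $k\mapsto\Phi(k^d)$, and take the Riemannian product of $(M,g_f)$ with a flat torus of dimension $d-3$. The pull-back of $u_k$ is a Steklov eigenfunction with the same eigenvalue and the same boundary nodal count. By Weyl's law, its index is $O(k^{(d-1)/2})$, which is less than $k^d$ for large $k$.
\end{proof}

\begin{rem}\label{rem:scope}
All the nodal domains that we count lie on $\Sigma_1$, but the construction needs $\Sigma_0$ to carry the eigenfunction. It also needs the freedom to change the metric in the interior while keeping it fixed on the boundary. For these reasons, it does not decide whether $\nodal(u_k)=O(k)$ for analytic three-manifolds with connected boundary, or for analytic domains in $\R^3$.
\end{rem}

\appendix
\section{Proof of Proposition \ref{prop:trace}}

We first construct an eigenfunction of $g_f$ close to $e^{-mz}\cos mx$ and show that it is exponentially small on $\Sigma_1$. We then perturb $f$ so as to generate modes with $x$-frequency about $m/8$. These decay much more slowly in $z$, so an exponentially small perturbation is enough to cancel the eigenfunction on $\{x=0,\ z=1\}$. The perturbation is chosen to decay in $z$ faster than the modes which it generates. This prevents any loss of analyticity, and the contraction principle applies.

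We fix $f\in\cU\cap\cA_0$, and $m$ is taken large depending on $f$. All the fixed point arguments take place in spaces of real even functions. We use the function
\[\chi(r)=\min\{r,\,2(r-m/16)_+\},\qquad r\ge0.\]
It is $2$-Lipschitz, vanishes for $r\le m/16$, equals $r$ for $r\ge m/8$, and satisfies $\chi(r)\ge r-m/16$.

\medskip
\noindent\textbf{Step 1.} We construct the initial eigenfunction. Let $\rho(\xi)=\min\{|\xi-\xi^0|,|\xi+\xi^0|\}$, and define the weight $W_1$ by
\[\omega_1=32\big(\min\{\rho,m/2\}+(\rho-2m)_+\big),\qquad\mu_1(\xi)=\min\{\chi(|\xi|),3m/4\}.\]
It is admissible, since $\omega_1$ is constant on $|\xi|\le2\sqrt m$. From $\omega_1\ge8\rho$ and $\mu_1\ge3m/4-2\rho$, we get
\begin{equation}\label{eq:W1}
W_1(\xi,z)\ge e^{6\rho(\xi)+3mz/4},\qquad W_1(\pm\xi^0,z)=e^{3mz/4}.
\end{equation}

Let $\psi_0=e^{-mz}\cos mx$. The pair $(\psi_0+w,\delta)$ solves \eqref{eq:robin} provided that
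\begin{equation}\label{eq:fix1}
(w,\delta\be)=\cG\Big(V\psi_0+Vw,\ \delta q_0^2w+\delta(q_0^2\psi_0-\be)-\cB\psi_0\Big).
\end{equation}
The functions $q_0^2\psi_0-\be$ and $\cB\psi_0$ vanish on $\Sigma_0$. For the weight $W_1$, we thus have
\[|q_0^2\psi_0-\be|_\partial+|\cB\psi_0|_\partial\le Cme^{-m/4},\qquad|V\psi_0|_1\le C_f\int_0^1z^3e^{-mz/4}\,dz\le C_fm^{-4}.\]
By \eqref{eq:G1}, the right-hand side of \eqref{eq:fix1} has norm at most $C_fm^{-2}$ at $(w,\delta)=(0,0)$. By \eqref{eq:G1} and Lemma \ref{lem:V}, its Lipschitz constant on the ball of radius $m^{-3/2}$ is at most $\frac14+Cm^{-1/2}$. We obtain a solution $\psi=\psi_0+w$ of \eqref{eq:robin} with
\begin{equation}\label{eq:w}
\|w\|_{W_1}+|\delta|\le C_fm^{-2},\qquad\|\psi\|_{W_1}\le Cm.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We introduce a second weight and the perturbations of $f$. Let
\[j=\lceil m/8\rceil,\qquad\ell=m-j,\qquad\lambda(n)=\sqrt{j^2+n^2}.\]
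The index $n$ runs over $\sqrt2\,\Z$. We often write $\lambda$ for $\lambda(n)$, and we note that $m\le8\lambda$. Define $W_2$ by
\[\mu_2(\xi)=\min\{\chi(|\xi|),\lambda(\xi_2)\},\qquad\omega_2(\xi)=2\lambda(\xi_2)-j-\mu_2(\xi).\]
This weight is admissible. For Condition (iii), note that $\mu_2=0$ and $|2\lambda'(\xi_2)|\le2|\xi_2|/j\le32m^{-1/2}$ when $|\xi|\le2\sqrt m$. The function
\[\log W_2(\xi,z)=2\lambda(\xi_2)-j-(1-z)\mu_2(\xi)\]
is $4$-Lipschitz in $\xi$, and $W_2(\xi,1)=e^{2\lambda(\xi_2)-j}$ does not depend on $\xi_1$. If $\xi=(\xi_1,n)$ with $|\xi_1|\ge j$, then $\mu_2(\xi)=\lambda$, so that
\[W_2(\xi,z)=E_n(z):=e^{(1+z)\lambda-j}.\]

We need three inequalities. The Lipschitz bound and \eqref{eq:W1} give
\begin{equation}\label{eq:W21}
W_2(\xi,z)\le e^{jz+4\rho(\xi)}\le e^{(j-3m/4)z}\,W_1(\xi,z).
\end{equation}
Now let $\zeta=(\pm\ell,n)$. The first coordinates of $\zeta+\xi^0$ and $\zeta-\xi^0$ have absolute value at least $j$. Therefore
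\begin{equation}\label{eq:prod1}
W_2(\zeta+\xi,z)\le E_n(z)\,e^{4\rho(\xi)}\le E_n(z)\,W_1(\xi,z).
\end{equation}
Finally, $\chi(|\xi|)\ge\lambda(\xi_2)-j-m/16$, and so
\[(1+z)\lambda(\xi_2)-j\le\log W_2(\xi,z)\le(1+z)\lambda(\xi_2)+m/16.\]
Since $\lambda(n+\xi_2)\le\lambda(n)+\lambda(\xi_2)$, it follows that
\begin{equation}\label{eq:prod2}
W_2(\zeta+\xi,z)\le e^{2j+m/16}\,E_n(z)\,W_2(\xi,z).
\end{equation}

We define the profiles
\[P_n=\theta^6e^{-(2\lambda+m)z},\qquad p_n=P_n'+(\lambda-m)P_n=\theta^5\big(6\theta'-(\lambda+2m)\theta\big)e^{-(2\lambda+m)z}.\]
They satisfy
\begin{equation}\label{eq:profile}
\int_0^1\big(\lambda|p_n|+|p_n'|\big)e^{(\lambda+m)z}\,dz\le C\int_0^\infty(z^4+\lambda z^5+\lambda^2z^6)e^{-\lambda z}\,dz\le C\lambda^{-5}.
\end{equation}
For a real sequence $a=(a_n)$ with $a_{-n}=a_n$, we set
\[\phi_a=\sum_na_n\,\frac{\lambda^5}m\,p_n(z)\cos(\ell x)\,e^{iny},\qquad\|a\|=\sum_nR_0(j,n)\,e^{\lambda-j}\,|a_n|.\]
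Expanding the exponential at $z=1/2$, we see that the $n$-th term contributes at most
\[C|a_n|\,\lambda^6e^{(2\lambda+m)/8}e^{(\ell+|n|)/8}\le C|a_n|\,e^{\lambda+m/4}\]
to the norm in $\cA$. Hence $\phi_a\in\cA$ and
\begin{equation}\label{eq:phiA}
\|\phi_a\|_\cA\le Ce^{3m/8}\,\|a\|.
\end{equation}
Moreover, \eqref{eq:prod1}, \eqref{eq:prod2} and \eqref{eq:profile} show that every vector field $X$ satisfies
\begin{equation}\label{eq:product}
|\nabla\phi_a\cdot X|_{1,W_2}\le\frac Cm\,\|a\|\,\min\big\{|X|_{\infty,W_1},\ e^{5m/16}|X|_{\infty,W_2}\big\}.
\end{equation}

\medskip
\noindent\textbf{Step 3.} We invert the linearised restriction map. For a function $v$ on $M$, or a pair $(v,\varrho)$, we write $\tau v$ for the function $y\mapsto v(0,y,1)$. We measure functions of $y$ by the norm
\[|\varphi|_*=\sum_n\lambda\,e^{2\lambda-j}\,|\varphi_n|.\]
The formula for $W_2(\xi,1)$, together with \eqref{eq:w} and \eqref{eq:W21}, gives
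\begin{equation}\label{eq:tau}
|\tau v|_*\le C\|v\|_{W_2},\qquad|\tau\psi|_*\le Ce^{j-3m/4}\|\psi\|_{W_1}\le Cme^{-5m/8}.
\end{equation}
Let
\[X_0=\nabla\psi_0-\psi_0\nabla\log q_0,\qquad\cS a=\cG(-2\nabla\phi_a\cdot X_0,\,0).\]

\noindent\emph{Claim.} We have $\|\cS a\|_{W_2}\le C\|a\|$. The map $\tau\cS$ is a bijection onto the space of real even functions with finite norm $|\cdot|_*$, and $\|(\tau\cS)^{-1}\varphi\|\le C|\varphi|_*$.

\begin{proof}[Proof of the Claim]
We have $X_0=-e^{-mz}\big(m\sin mx,\,0,\,(m+\gamma)\cos mx\big)$. With $j'=2m-j$, the product formulas for sine and cosine give
\[-2\nabla\phi_a\cdot X_0=\sum_na_ne^{iny}\sum_{r\in\{j,j'\}}S_{n,r}(z)\cos rx,\]
where
\[S_{n,r}=\lambda^5e^{-mz}\Big(\big(1+\frac\gamma m\big)p_n'+(r-m)p_n\Big).\]
By \eqref{eq:profile}, we have $\int_0^1E_n|S_{n,r}|\le Ce^{\lambda-j}$. By Lemma \ref{lem:divisors}, the factors $R_1(j,n)$, $R_0(j',n)$ and $R_1(j',n)$ are bounded. The first assertion now follows from \eqref{eq:G2}.

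The map $\tau\cS$ is diagonal, that is, $(\tau\cS a)_n=d_na_n$, with $d_n=d_{-n}$ real. To compute $d_n$, consider the frequency $(r,n)$ and put $\kappa=\sqrt{r^2+n^2}$, so that $\lambda\le\kappa\le\lambda+2m$. Comparing Cauchy data at $z=0$, we find
\[Bh_0+(A-m)h_1=B\eta,\qquad\eta(z)=\cosh\kappa z-\frac m\kappa\sinh\kappa z.\]
By \eqref{eq:beta},
\begin{equation}\label{eq:dn}
d_n=-\sum_{r\in\{j,j'\}}\frac{B(r,n)}{D(r,n)}\,I_{n,r},\qquad I_{n,r}=\int_0^1\eta\,S_{n,r}\,dz.
\end{equation}
Since $|\eta|\le Ce^{\kappa z}$ and $\kappa-m\le\lambda+m$, Inequality \eqref{eq:profile} shows that the term containing $\gamma$ contributes $O(1/m)$ to $I_{n,r}$. After an integration by parts, the remaining terms give $\lambda^5\int_0^1p_ne^{-mz}(r\eta-\eta')$. We now use the identities
\begin{gather*}
2\kappa\,(r\eta-\eta')=(\kappa+m)(\kappa+r)e^{-\kappa z}-(\kappa-m)(\kappa-r)e^{\kappa z},\\
\int_0^1p_ne^{(\pm\kappa-m)z}\,dz=(\lambda\mp\kappa)\int_0^1P_ne^{(\pm\kappa-m)z}\,dz,
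\end{gather*}
and obtain
\begin{align*}
I_{n,r}={}&\lambda^5\,\frac{(\kappa+m)(\kappa+r)(\kappa+\lambda)}{2\kappa}\int_0^1\theta^6e^{-(2\lambda+2m+\kappa)z}\,dz\\
&+\lambda^5\,\frac{(\kappa-m)(\kappa-r)(\kappa-\lambda)}{2\kappa}\int_0^1\theta^6e^{-(2\lambda+2m-\kappa)z}\,dz+O(1/m).
\end{align*}
Both integrals are comparable to $\lambda^{-7}$, so the first term lies between two positive absolute constants. The second term vanishes for $r=j$, because then $\kappa=\lambda$. For $r=j'$, it is non-negative and bounded. Thus $c\le I_{n,r}\le C$ for all $n$ and both values of $r$.

By Lemma \ref{lem:divisors} (ii), the term $r=j$ in \eqref{eq:dn} has absolute value at least
\[\frac{c\,e^{-\lambda}}{|A(j,n)-m|}\ge c\,R_0(j,n)\,\frac{e^{-\lambda}}\lambda.\]
If $\lambda>m$, then $D(j,n)$ and $D(j',n)$ are both positive, and the two terms in \eqref{eq:dn} have the same sign. If $\lambda<m$, the term $r=j'$ is $O(e^{-3m/2})$, which is negligible compared with the other one. The case $\lambda=m$ does not occur, by the proof of Lemma \ref{lem:divisors}. We conclude that
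\[\lambda\,e^{2\lambda-j}\,|d_n|\ge c\,R_0(j,n)\,e^{\lambda-j}\]
for all $n$, which proves the Claim.
\end{proof}

\noindent\textbf{Step 4.} We solve the nonlinear problem. For a function $\Psi$, we write
\[X(\Psi)=\nabla\Psi-\Psi\nabla\log q_f=q_f\nabla(\Psi/q_f).\]
The function $u=\Psi/q_f$ is harmonic for $g_{f+\phi_a}$ if and only if $\dive(q_f^2e^{2\phi_a}\nabla u)=0$. Since $\phi_a$ vanishes on $\partial M$, the boundary condition is unchanged. Hence $u$ solves the Steklov problem for $g_{f+\phi_a}$, with eigenvalue $m-\frac78+\delta+\delta'$, if and only if
\begin{equation}\label{eq:new}
\Delta\Psi=V\Psi-2\nabla\phi_a\cdot X(\Psi),\qquad\cB\Psi=(\delta+\delta')q_0^2\Psi.
\end{equation}
Here $V$ is still the potential associated with $f$. We look for $\Psi=\psi+v$ and put $Y=(v,\delta'\be)$. Then \eqref{eq:new} follows from the equation $Y=\cS a+\mathcal R(Y,a)$, where
\[\mathcal R(Y,a)=\cG\Big(Vv-2\nabla\phi_a\cdot\big(X(\psi)-X_0+X(v)\big),\ (\delta+\delta')q_0^2v+\delta'(q_0^2\psi-\be)\Big).\]

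We estimate the terms of $\mathcal R$ with the weight $W_2$. By Lemma \ref{lem:V}, the term $Vv$ contributes at most $C\eps\|Y\|$. For the other terms we use \eqref{eq:G1}.
\begin{itemize}
\item We have $X(\psi)-X_0=X(w)-\psi_0\nabla f$. By \eqref{eq:w}, and since $\nabla f$ vanishes to fourth order at $z=0$, its norm $|\cdot|_{\infty,W_1}$ is at most $C_fm^{-2}$. By \eqref{eq:product}, the corresponding term contributes at most $C_fm^{-1}\|a\|$.
\item We have $|X(v)|_{\infty,W_2}\le C_f\|Y\|$. By \eqref{eq:product}, the term containing $X(v)$ contributes at most $C_f\,me^{5m/16}\|a\|\,\|Y\|$.
\item Since $|v|_\partial\le\|Y\|/m$, the term $(\delta+\delta')q_0^2v$ contributes at most $C_fm^{-1}\|Y\|+Cm\|Y\|^2$.
\item By \eqref{eq:w} and \eqref{eq:W21}, we have $|q_0^2\psi-\be|_{\partial,W_2}\le C_fm^{-3}$. The last term therefore contributes at most $C_fm^{-1}\|Y\|$.
\end{itemize}
The map $\mathcal R$ is a sum of linear and bilinear maps with these bounds. Consequently $\mathcal R(0,0)=0$, and on the set
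\begin{equation}\label{eq:ball}
\|Y\|+\|a\|\le e^{-m/2}
\end{equation}
its Lipschitz constant is at most $C\eps+C_f/m$.

Let $r_m=e^{-9m/16}$ and let $\varphi$ be a real even function of $y$ with $|\varphi|_*\le r_m$. By \eqref{eq:tau}, we also have $|\tau\psi|_*\le r_m$. For a pair $Z$ with $\|Z\|_{W_2}\le r_m$, we define
\[a=(\tau\cS)^{-1}(\varphi-\tau\psi-\tau Z),\qquad Y=\cS a+Z.\]
By the Claim and \eqref{eq:tau}, $(Y,a)$ is a linear function of $(Z,\varphi-\tau\psi)$ whose norm is bounded by an absolute constant $C_1$. In particular, $\|Y\|+\|a\|\le3C_1r_m$, and \eqref{eq:ball} holds for large $m$. We require $\eps$ to be so small that $C_1(C\eps+C_f/m)\le1/4$ for large $m$. This is a condition on $\eps$ which does not depend on $f$.

The map $Z\mapsto\mathcal R(Y,a)$ is then a contraction of the ball $\|Z\|_{W_2}\le r_m$. Its fixed point depends on $\varphi$ in a Lipschitz way, and hence so do $Y$ and $a$. The resulting function $\Psi=\psi+v$ solves \eqref{eq:new} and satisfies
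\[\tau\Psi=\tau\psi+\tau\cS a+\tau Z=\varphi.\]
It is not zero, because $\Psi_{\xi^0}(0)=1/2$. Thus $u=\Psi/q_f$ is a non-trivial $C^1(M)$ weak solution of the Steklov problem for $g_{f+\phi_a}$, and it is smooth by elliptic regularity.

To conclude, we take $\varphi=\frac s8\cos(\sqrt2Ny)$, with $|s|$ so small that $|\varphi|_*\le r_m$, and we set
\[f^{(s)}=f+\phi_a,\qquad u^{(s)}=\Psi/q_f,\qquad\sigma^{(s)}=m-\tfrac78+\delta+\delta'.\]
Property (i) follows from \eqref{eq:w}, \eqref{eq:phiA} and \eqref{eq:ball}. Property (ii) holds because $q_f=1/8$ on $\Sigma_1$. Property (iii) follows from the Lipschitz dependence on $\varphi$. For $s=0$ we have $\varphi=0$, so $f^{(0)}$ and $u^{(0)}$ do not depend on $N$. \qed

\end{document}
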